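\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{propo}[defi]{Proposition}
\newtheorem{lemme}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Nin}{N^{\mathrm{in}}}

\begin{document}

\title{Sharp Existence and Uniqueness Thresholds\\ for the Continuum Random Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the infinite volume continuum random cluster model in $\R^d$ with activity $z$, law of radii $Q$ and cluster weight $q$. When $\int R^dQ(dR)=\infty$, Dereudre and Houdebert constructed a non-Poisson phase for integer $q$ and small $z$, and conjectured that the Poisson process is the only stationary phase for large $z$. We prove that for every real $q>1$ there is a threshold $z_c\in\,]0,\infty]$ with non-uniqueness below it and uniqueness above it. This threshold is finite if and only if
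\[
\liminf_{r\to\infty}\frac1{\ln r}\int\min(R,r)^dQ(dR)>0\qquad\text{and}\qquad Q(\{0\})<1/q .
\]
So the conjecture is false in general, and we determine exactly when it holds. When $\int R^dQ(dR)<\infty$, we prove that the existence of a stationary phase has a sharp threshold in $q$. A stationary phase exists for some $q<1$ if and only if $R^d$ has an exponential moment. The proofs use a variational criterion, a thinning inequality and a multiscale Peierls argument.
\end{abstract}

\section{Introduction}

The Poisson Boolean model is a union of balls in $\R^d$ whose centres form a Poisson process of intensity $z$ and whose radii are independent with law $Q$. The continuum random cluster model (CRCM) gives an extra weight $q>0$ to each connected component. In infinite volume it is defined by DLR equations. The interaction has unbounded range, because one large ball can merge many distant components, so both existence and uniqueness are in question.

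The model first served to prove phase transitions for the Widom--Rowlinson and continuum Potts models \cite{CCK,GH}. Its infinite volume theory with random radii is due to Dereudre and Houdebert \cite{DH15}. They proved existence for bounded radii and all $q>0$, and for \emph{integrable} radii, meaning $\int R^dQ(dR)<\infty$, and $q\ge1$. Percolation in these two regimes was studied in \cite{H}, and uniqueness at small activity in \cite{HH}. The case of unbounded integrable radii with $q<1$ was left open.

For non-integrable radii the Poisson process covers $\R^d$ and is itself a CRCM. A second CRCM is built in \cite{DH15} when $q\ge2$ is an integer and $z$ is small. The authors expected the same for all real $q>1$, and they conjectured uniqueness for large $z$. The best result we know in that direction is in \cite{DH19}. It concerns integer $q$ and one particular thermodynamic limit, with free boundary condition along very elongated boxes. This limit is shown to be Poisson for large $z$ provided that $Q(\{0\})<1/q$ and
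\begin{equation}\label{eq:DH}
\int_1^\infty\exp\Big(-\int_1^uQ(]r,\infty[)\,dr\Big)du<\infty .
\end{equation}
Both assumptions were believed there to be technical.

In this paper we settle existence for integrable radii, and uniqueness for non-integrable radii, among stationary measures and away from one critical value in each problem. The uniqueness conjecture holds, for all stationary solutions and all real $q>1$, under a logarithmic condition much weaker than \eqref{eq:DH} together with $Q(\{0\})<1/q$. It fails in all other cases. The corresponding conjecture of \cite{DH19} for the symmetric Widom--Rowlinson model has the same answer.

Our starting point is the use of specific entropy in \cite{DH15}, both for tightness and to tell phases apart. We compare the pressure of the model with the entropy cost of covering space by huge balls. If the pressure wins, we condition the finite volume measures on the absence of huge balls at the origin and obtain a CRCM in the limit. This needs neither colours nor stochastic domination, so it works for every $q>0$. Monotonicity in $z$ then comes from thinning, and the finiteness of the threshold from a Peierls argument over all scales.

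Section \ref{s:not} fixes the notations and Section \ref{s:res} states the results. The variational criterion is proved in Section \ref{s:crit}. Sections \ref{s:ex} and \ref{s:un} treat existence and uniqueness, and Section \ref{s:wr} the Widom--Rowlinson model.

\section{Notations}\label{s:not}

\subsection{State space and reference measure}

Let $d\ge2$ and $S=\R^d\times\R^+$. A point $X=(x,R)\in S$ is identified with the closed ball $B(X)=B(x,R)$, of volume $v_dR^d$. Let $\Omega$ be the space of point configurations on $S$ with finitely many centres in each bounded set. For $D\subset S$ we write $\omega_D$ for the restriction of $\omega$ to $D$, and $P_D$ for its law under $P$. A set $\Lambda\subset\R^d$ is identified with $\Lambda\times\R^+$. We put
\[
U=\,]0,1]^d,\qquad\Lambda_n=\,]-n,n]^d,\qquad D(\Lambda)=\{X\in S:B(X)\subset\Lambda\}.
\]
Let $\pi=\pi^{z,Q}$ be the Poisson process of intensity $m(dX)=z\,dx\,Q(dR)$. As in \cite{DH15}, \emph{stationary} means invariant under $\Z^d$. The measures that we construct are invariant under $\R^d$.

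A configuration is \emph{proper} if every bounded set meets finitely many balls. It is \emph{covering} if every bounded set is contained in infinitely many balls. Under $\pi$, configurations are a.s.\ proper for integrable radii and a.s.\ covering otherwise.

\begin{lemme}\label{l:dich}
Under a stationary probability measure, almost every configuration is proper or covering.
\end{lemme}

\begin{proof}
Suppose that infinitely many balls $(x_i,R_i)$ meet $B(0,s)$. Then $|x_i|\to\infty$ and $R_i\ge|x_i|-s$, and we may assume that $x_i/|x_i|\to u$. So every compact subset of $\{y:y\cdot u>s\}$ lies in infinitely many balls. Choose a signed coordinate vector $e$ with $e\cdot u>0$. For each $j$ and all large $n$, the cube $\Lambda_j+ne$ lies in infinitely many balls. By Poincar\'e recurrence in the $2d$ coordinate directions, outside a null set this forces $\Lambda_j$ to lie in infinitely many balls.
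\end{proof}

\subsection{Interaction}

The \emph{components} of $\omega$ are those of the intersection graph of its balls. We identify a component with the union of its balls. Distinct components are disjoint, and a component is infinite if and only if it is unbounded.

We often use the following packing argument. A ball of radius at least $r$ containing a point $y$ contains a ball of radius $r$ containing $y$, and such balls are disjoint when they come from distinct components. In particular, the number of components of any $\omega'\le\omega$ which meet a compact set $K$ is at most
\begin{equation}\label{eq:b}
b_K(\omega)=\omega\big((K\oplus B(0,1))\times[0,1]\big)+|K\oplus B(0,2)|/v_d<\infty .
\end{equation}
Let $k(X,\omega)$ be the number of components of $\omega$ meeting $B(X)$, and put
\[
\gamma(X,\omega)=q^{1-k(X,\omega)},\qquad\beta=\ln q .
\]
For a finite configuration $\xi=\delta_{X_1}+\dots+\delta_{X_j}$, let $N_{cc}(\xi)$ be its number of components and
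\[
N_{cc}(\xi|\omega)=\sum_{i=1}^j\big(1-k(X_i,\omega+\delta_{X_1}+\dots+\delta_{X_{i-1}})\big).
\]
This is the number of components of $\xi+\omega$ containing a ball of $\xi$, minus the number of components of $\omega$ meeting a ball of $\xi$. The local number of components $N_{cc}^\Lambda(\omega)$ of \cite{DH15} equals $N_{cc}(\omega_\Lambda|\omega_{\Lambda^c})$.

Let $\#C(X,\omega)$ be the number of balls in the component of $X\in\omega$. The density of finite components of a stationary measure $P$ is
\[
N_P=\E_P\sum_{X\in\omega_U}\frac1{\#C(X,\omega)} .
\]
Let $\Nin_\Lambda(\omega)$ be the number of components contained in $\Lambda$. Along $\Lambda=\Lambda_n$ or $\Lambda=B(0,n)$,
\begin{equation}\label{eq:Nin}
\E_P\Nin_\Lambda/|\Lambda|\longrightarrow N_P .
\end{equation}
Indeed, $\Nin_\Lambda$ is the sum of $1/\#C(X,\omega)$ over the $X$ whose component lies in $\Lambda$. This gives the upper bound. For the lower bound, keep only the components of diameter at most $j$ and let $j\to\infty$.

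\subsection{Continuum Random Cluster Model}

\begin{defi}
A probability measure $P$ on $\Omega$ is a CRCM$(z,Q,q)$ if for every bounded Borel set $\Lambda$, $P$-almost surely,
\[
Z_\Lambda(\omega_{\Lambda^c})=\int q^{N_{cc}(\xi|\omega_{\Lambda^c})}\pi_\Lambda(d\xi)<\infty
\]
and the law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ has density $q^{N_{cc}(\cdot|\omega_{\Lambda^c})}/Z_\Lambda(\omega_{\Lambda^c})$ with respect to $\pi_\Lambda$.
\end{defi}

If $q\ge1$ or the radii are bounded, $Z_\Lambda$ is always finite and this is the definition of \cite{DH15}. These DLR equations are equivalent \cite{NZ} to the GNZ equation: for all measurable $f\ge0$,
\begin{equation}\label{eq:GNZ}
\E_P\sum_{X\in\omega}f(X,\omega-\delta_X)=\E_P\int f(X,\omega)\gamma(X,\omega)\,m(dX).
\end{equation}
One implication is Mecke's formula. For the other, iterating \eqref{eq:GNZ} gives, for Borel $D\subset\Lambda\times\R^+$,
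\[
\E_Pf(\omega_D,\omega_{D^c})=e^{m(D)}\,\E_P\Big[\1_{\{\omega_D=0\}}\int f(\xi,\omega)\,q^{N_{cc}(\xi|\omega)}\pi_D(d\xi)\Big].
\]
Hence the partition function is a.s.\ finite and the DLR equation holds, even with $D$ in place of $\Lambda$.

On covering configurations $\gamma\equiv1$, and \eqref{eq:GNZ} becomes Mecke's characterization of $\pi$. So for non-integrable radii $\pi$ is a CRCM, and by Lemma \ref{l:dich} every other stationary CRCM gives positive probability to proper configurations.

\begin{lemme}\label{l:two}
Let $Q\ne\delta_0$ and let $P$ be a stationary CRCM giving positive probability to proper configurations. Then with positive probability some component consists of exactly two balls. In particular $N_P>0$.
\end{lemme}

\begin{proof}
Take $r$ with $Q(]0,r])>0$. For large $n$, with positive probability no ball centred outside $\Lambda_n$ meets $U\oplus B(0,r)$. The DLR density is positive. So, given this event, with positive probability $\omega_{\Lambda_n}$ consists of two intersecting balls centred in $U$ with radii at most $r$.
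\end{proof}

The next bound spares us any temperedness assumption when $q<1$. A related estimate for bounded radii appears in \cite{H}.

\begin{lemme}\label{l:apriori}
There is $C=C(z,q,d)$ such that every CRCM satisfies $\E_P\,\omega(\Lambda\times[0,1])\le C|\Lambda|$ for all Borel sets $\Lambda$.
\end{lemme}

\begin{proof}
By \eqref{eq:GNZ} it suffices to bound $\E_P\gamma(X,\omega)$ for $X=(x,R)$ with $R\le1$. For $q\ge1$ we have $\gamma\le q$, so let $q<1$.

Call $Y\in\omega$ \emph{minimal} if it meets no ball of less than half its radius. By packing, $k(Y,\omega')\le4^d$ for every minimal $Y$ and every $\omega'\le\omega-\delta_Y$; for radius $0$ we even have $k\le1$. Let $J$ be the number of minimal balls centred in $B(x,5)$. Applying \eqref{eq:GNZ} $j$ times, we get
\[
\E_P[J(J-1)\cdots(J-j+1)]\le\big(zv_d5^dq^{-4^d}\big)^j .
\]
So $\E_Pq^{-J}=\sum_j(q^{-1}-1)^j\,\E_P\binom Jj$ is bounded by a constant.

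At most $3^d$ components meet $B(X)$ through a ball of radius larger than $1$. In any other component meeting $B(X)$, start from a ball meeting $B(X)$, and move to a neighbour of less than half the current radius as long as possible. The centres stay in $B(x,5)$, so the procedure stops at a minimal ball centred there. Thus $k(X,\omega)\le3^d+J$.
\end{proof}

\subsection{Specific entropy and pressure}

Let $H_D(P)$ be the relative entropy of $P_D$ with respect to $\pi_D$. We use the following standard facts \cite[Chapter 15]{G}, \cite{GZ}. The entropy is convex in $P$. It is nondecreasing in $D$, continuous along increasing sequences of sets, and superadditive over disjoint sets. For stationary $P$ the specific entropy is
\[
\I^z(P)=\lim_n\frac{H_{\Lambda_n}(P)}{|\Lambda_n|}=\sup_n\frac{H_{\Lambda_n}(P)}{|\Lambda_n|},
\]
and it vanishes only at $\pi$. If $f$ depends only on $\omega_D$ and is nonnegative or $P$-integrable, then
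\begin{equation}\label{eq:ent}
\E_Pf\le H_D(P)+\ln\E_\pi e^f .
\end{equation}
In particular, for $h\ge0$,
\begin{equation}\label{eq:enth}
\E_P\sum_{(x,R)\in\omega_U}h(R)\le\I^z(P)+z\int(e^h-1)\,dQ .
\end{equation}
For bounded $\Lambda$, the variable $\omega(\Lambda)$ is uniformly integrable on each level set of $\I^z$. To see this, apply \eqref{eq:ent} to $t\,\omega(\Lambda)\1_{\{\omega(\Lambda)>j\}}$, and let $j\to\infty$ and then $t\to\infty$. Finally, along $\Lambda=\Lambda_n$ or $\Lambda=B(0,n)$,
\begin{equation}\label{eq:entD}
\I^z(P)\le\liminf H_{D(\Lambda)}(P)/|\Lambda| ,
\end{equation}
since for fixed $j$ and $r$ the set $D(\Lambda)$ contains $(1-o(1))|\Lambda|/|\Lambda_j|$ disjoint integer translates of $\Lambda_j\times[0,r]$.

We define the \emph{pressure} by
\[
p(z,q)=\sup\{\beta N_P-\I^z(P):P\text{ stationary},\ \I^z(P)<\infty\}.
\]
It is nondecreasing in $q$. The empty configuration gives $p(z,q)\ge-z$.

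\section{Results}\label{s:res}

Put $M(r)=\int\min(R,r)^dQ(dR)$. Our results involve two numbers in $[0,\infty]$:
\[
a=a(Q)=\sup\Big\{\alpha\ge0:\int e^{\alpha v_dR^d}Q(dR)<\infty\Big\},\qquad
\kappa=\kappa(Q)=\liminf_{r\to\infty}\frac{M(r)}{\ln r}.
\]
The first theorem extends the existence theorem of \cite{DH15} to its optimal range, up to one value of $q$.

\begin{theo}\label{t:ex}
Assume that $\int R^dQ(dR)<\infty$ and let $z>0$. There is $q_c=q_c(z,Q)\in[0,1]$ such that a stationary CRCM$(z,Q,q)$ exists for every $q>q_c$ and for no $q<q_c$. Moreover:
\begin{itemize}
\item $q_c<1$ if and only if $a>0$.
\item $q_c=0$ if $a>z$. In particular, if $R^d$ has all exponential moments, a stationary CRCM exists for all $z>0$ and $q>0$.
\item For each $a\in\,]0,\infty[$ there are $z$ and $Q$ with $a(Q)=a$ and $0<q_c<1$.
\end{itemize}
\end{theo}

The second theorem is our main result. It extends \cite[Theorem 2]{DH15} and decides \cite[Conjecture 1]{DH15} for every $Q$ and $q$.

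\begin{theo}\label{t:un}
Assume that $\int R^dQ(dR)=\infty$. If $q\le1$, then $\pi^{z,Q}$ is the only stationary CRCM$(z,Q,q)$ for every $z>0$. For every real $q>1$ there is $z_c=z_c(q,Q)\in\,]0,\infty]$ with the following properties.
\begin{itemize}
\item For $z<z_c$ there is a stationary CRCM$(z,Q,q)$ different from $\pi^{z,Q}$.
\item For $z>z_c$ the only stationary CRCM$(z,Q,q)$ is $\pi^{z,Q}$.
\item $z_c<\infty$ if and only if $\kappa>0$ and $Q(\{0\})<1/q$.
\item $z_c$ is nondecreasing in $q$, and $\displaystyle\lim_{q\downarrow1}z_c(q,Q)=\frac d{v_d\kappa}\in[0,\infty]$.
\end{itemize}
\end{theo}

For example, let $Q$ have a density proportional to $R^{-d-1}(\ln R)^{-s}$ on $[2,\infty[$, with $0\le s\le1$. All these laws are non-integrable. For every $q>1$, the conjecture is true for $s=0$ and false for $0<s\le1$. It is true for the law $(d-1)R^{-d}dR$ on $[1,\infty[$ used in the heuristics of \cite{DH15}. Condition \eqref{eq:DH} forces $\int_1^uQ(]r,\infty[)dr\ge\ln u$ for large $u$, hence $\kappa=\infty$. The constant $d/v_d$ also appears in covering problems for scale invariant Poisson balls \cite{BE}.

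Let now $q\ge2$ be an integer. A \emph{Widom--Rowlinson measure} with activity $z$ per colour is a law on configurations of balls with $q$ colours, in which balls of different colours are disjoint. Its conditional law in each bounded set is that of $q$ independent copies of $\pi$ conditioned on this constraint. For non-integrable radii, the $q$ \emph{ordered phases} are the process $\pi$ painted in a single colour.

\begin{coro}\label{c:wr}
Assume that $\int R^dQ(dR)=\infty$. For $z>z_c(q,Q)$, every stationary Widom--Rowlinson measure is a mixture of the ordered phases. For $z<z_c(q,Q)$, there is a stationary one which is not monochromatic.
\end{coro}

We do not determine what happens at $z=z_c$, or at $q=q_c$ when $0<q_c<1$, and we do not consider non-stationary solutions. Both theorems rest on the following criterion, in which $a$ is the entropy cost per unit volume of covering space by huge balls.

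\begin{theo}\label{t:crit}
Let $Q$ have unbounded support and let $z,q>0$.
\begin{itemize}
\item[(i)] Every stationary CRCM$(z,Q,q)$ satisfies $N_P<\infty$ and $\I^z(P)\le\beta N_P+a$.
\item[(ii)] If $p(z,q)>-a$, there is a stationary CRCM$(z,Q,q)$ carried by proper configurations.
\end{itemize}
\end{theo}

\section{Proof of Theorem \ref{t:crit}}\label{s:crit}

Part (i) is proved in Section \ref{ss:i}. Part (ii) follows the three steps of \cite{DH15}: we build a limit point, show that it has at most one infinite component, and check the DLR equations. The new ingredient is the conditioning in Section \ref{ss:lim}.

\subsection{Entropy of a CRCM}\label{ss:i}

Let $P$ be a stationary CRCM. By \eqref{eq:b}, \eqref{eq:Nin} and Lemma \ref{l:apriori}, $N_P<\infty$. Let $\Lambda=B(0,n+2)$, $D=D(\Lambda)$ and $b=b_{\partial\Lambda}(\omega)$. The same lemma gives $\E_Pb=O(n^{d-1})$.

A ball of $\omega_{D^c}$ which meets $\Lambda$ also meets $\partial\Lambda$. So at most $b$ components of $\omega_{D^c}$ meet $\Lambda$. Moreover, a component of $\omega$ containing a ball of $\omega_D$ either lies in $\Lambda$ or contains a component of $\omega_{D^c}$ meeting a ball of $\omega_D$. Therefore
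\[
\Nin_\Lambda(\omega)-b\le N_{cc}(\omega_D|\omega_{D^c})\le\Nin_\Lambda(\omega).
\]
By convexity and the DLR equation in $D$,
\begin{equation}\label{eq:HD}
H_D(P)\le\beta\,\E_P\Nin_\Lambda+|\beta|\,\E_Pb-\E_P\ln Z_D(\omega_{D^c}).
\end{equation}
If $q\ge1$, then $Z_D\ge q^{-b}$, and \eqref{eq:Nin} and \eqref{eq:entD} give $\I^z(P)\le\beta N_P$.

Let $q<1$. We may assume that $a<\infty$; take $\alpha>a$. By the definition of $a$, there are infinitely many integers $n\ge2$ with $Q([n,n+1])\ge e^{-\alpha v_dn^d}$. For such $n$, consider the event that $\xi$ has a point in $B(0,1)\times[n,n+1]\subset D$ and no centre outside $B(0,n-1)$. On this event $\xi$ is connected, so $N_{cc}(\xi|\omega_{D^c})\le1$. Hence
\[
Z_D(\omega_{D^c})\ge q\,\big(1-\exp(-zv_de^{-\alpha v_dn^d})\big)\,e^{-z|\Lambda\setminus B(0,n-1)|}=e^{-(\alpha+o(1))|\Lambda|}.
\]
Along these $n$, \eqref{eq:HD} gives $\I^z(P)\le\beta N_P+\alpha$. Letting $\alpha\downarrow a$ proves (i).

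\subsection{Existence of a limit point}\label{ss:lim}

Put $D_n=D(\Lambda_n)$ and
\[
Z_n=\int q^{N_{cc}}\,d\pi_{D_n},\qquad P_n=Z_n^{-1}q^{N_{cc}}\,\pi_{D_n}.
\]
Under $P_n$ all balls are contained in $\Lambda_n$.

\begin{lemme}\label{l:press}
If $q\ge1$ or $a>0$, then $\liminf_n|\Lambda_n|^{-1}\ln Z_n\ge p(z,q)$. If $a>0$, every stationary $P$ with $\I^z(P)<\infty$ is carried by proper configurations.
\end{lemme}

\begin{proof}
Let $\I^z(P)<\infty$. If $a>0$, then \eqref{eq:enth} gives $\E_P\sum_{\omega_U}(1+R)^d<\infty$. By stationarity, the mean number of balls meeting a bounded set is then finite. This is the second claim.

By \eqref{eq:ent}, $\ln Z_n\ge\beta\,\E_PN_{cc}(\omega_{D_n})-|\Lambda_n|\I^z(P)$. Since $N_{cc}(\omega_{D_n})\ge\Nin_{\Lambda_n}(\omega)$, the case $q\ge1$ follows from \eqref{eq:Nin}.

Let $a>0$. The difference $N_{cc}(\omega_{D_n})-\Nin_{\Lambda_n}(\omega)$ is at most the number of balls of $\omega_{\Lambda_n}$ meeting a ball not contained in $\Lambda_n$. As $\omega$ is proper, the mean number of $(x,R)\in\omega_U$ meeting a ball not contained in $B(x,j)$ tends to $0$ as $j\to\infty$, by dominated convergence. So the difference has mean $o(|\Lambda_n|)$, and \eqref{eq:Nin} applies again.
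\end{proof}

From now on we assume that $p(z,q)>-a$. Then $q\ge1$ or $a>0$, because $p\le0$ for $q<1$. Tile $\R^d$ by translates of $\Lambda_n$, put independent copies of $P_n$ in the tiles, and shift the result by a uniform vector of $\Lambda_n$. The resulting law $\bar P_n$ is invariant under $\R^d$. Balls of different tiles are disjoint, so $|\Lambda_n|N_{\bar P_n}=\E_{P_n}N_{cc}$. By convexity and the independence of the tiles,
\[
|\Lambda_n|\I^z(\bar P_n)\le H_{\Lambda_n}(P_n)=\beta\,\E_{P_n}N_{cc}-\ln Z_n+m\big((\Lambda_n\times\R^+)\setminus D_n\big).
\]
The last term is $o(|\Lambda_n|)$. Lemma \ref{l:press} thus gives
\begin{equation}\label{eq:gain}
\liminf_n\big(\beta N_{\bar P_n}-\I^z(\bar P_n)\big)>-a .
\end{equation}
Since $N_{\bar P_n}\le\E_{\bar P_n}\omega(U)$, it follows from \eqref{eq:gain} and from \eqref{eq:enth} with $h=2|\beta|+1$ that
\begin{equation}\label{eq:bdd}
\sup_n\I^z(\bar P_n)<\infty .
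\end{equation}

Local convergence does not see huge balls centred far away. To control them, we put for $r>|s|$
\[
A_{r,s}=\{\omega:\text{some }(x,R)\in\omega\text{ has }R>r\text{ and }|x|\le R+s\}.
\]
For $s\ge0$, the event $A_{r,s}$ says that a ball of radius larger than $r$ meets $B(0,s)$, and $A_{r,-s}$ says that such a ball contains $B(0,s)$.

\begin{lemme}\label{l:kneser}
For $0\le s<r$ and all $n$,
\[
\bar P_n(A_{r,s}\setminus A_{r,-s})\le\epsilon(r,s):=\Big(\frac{r+s}{r-s}\Big)^d-1 .
\]
\end{lemme}

\begin{proof}
This is a form of Kneser's inequality \cite{K}. Let $(x_i,R_i)$ be the balls of one tile with $R_i>r$, and let $L^\pm=\bigcup_iB(x_i,R_i\pm s)$. Let $V_i$ be the set of $y$ for which $i$ is the least index minimizing $|y-x_i|-R_i$. By the triangle inequality, $V_i$ is star-shaped about $x_i$. Also $L^\pm\cap V_i=B(x_i,R_i\pm s)\cap V_i$. So the homothety of centre $x_i$ and ratio $(r-s)/(r+s)$ maps $L^+\cap V_i$ into $L^-\cap V_i$. Summing over $i$, we get
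\[
|L^+\setminus L^-|\le\epsilon(r,s)|L^-|\le\epsilon(r,s)|\Lambda_n| .
\]
On $A_{r,s}\setminus A_{r,-s}$ the origin belongs to the set $L^+\setminus L^-$ of some tile. Summing over the tiles and averaging over the shift gives the result.
\end{proof}

We pass to a subsequence along which $\theta_r=\lim_n\bar P_n(A_{r,0})$ exists for every integer $r\ge1$. Let $\theta$ be the decreasing limit of $\theta_r$.

\begin{lemme}\label{l:theta}
We have $\theta<1$.
\end{lemme}

\begin{proof}
Suppose that $\theta=1$. For $0<\alpha<a$, translation invariance and \eqref{eq:enth} give
\[
\alpha\bar P_n(A_{r,0})\le\E_{\bar P_n}\sum_{\omega_U}\alpha v_dR^d\,\1_{\{R>r\}}\le\I^z(\bar P_n)+z\int_{R>r}e^{\alpha v_dR^d}Q(dR).
\]
Letting $n\to\infty$, $r\to\infty$ and $\alpha\uparrow a$, we obtain $\liminf_n\I^z(\bar P_n)\ge a$. This is also true when $a=0$.

A tile has at most $|\Lambda_n|/(v_dr^d)$ components containing a ball of radius larger than $r$. On $A_{r,-\sqrt d}$, every ball centred in $U$ belongs to such a component. Therefore
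\[
N_{\bar P_n}\le\frac1{v_dr^d}+\E_{\bar P_n}\big[\omega(U)\,\1_{A_{r,-\sqrt d}^c}\big].
\]
By Lemma \ref{l:kneser}, $\limsup_n\bar P_n(A_{r,-\sqrt d}^c)\le\epsilon(r,\sqrt d)$. By \eqref{eq:bdd}, $\omega(U)$ is uniformly integrable. Letting $r\to\infty$, we get $N_{\bar P_n}\to0$. These two limits contradict \eqref{eq:gain}.
\end{proof}

Choose $r_n\to\infty$ so slowly that $\bar P_n(A_{r_n,0})\to\theta$, and set
\[
\nu_n=\bar P_n(\,\cdot\,|A_{r_n,0}^c).
\]
By Lemma \ref{l:theta} there is a constant $C$ with $\nu_n\le C\bar P_n$ for large $n$.

\begin{propo}\label{p:lim}
There is a translation invariant probability measure $\nu$, of finite intensity and carried by proper configurations, with the following property. Along a subsequence, $\E_{\nu_n}f\to\E_\nu f$ whenever, for some $s$, the function $f$ depends only on the balls meeting $B(0,s)$ and $f/(1+\omega(B(0,s)))$ is bounded.
\end{propo}

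\begin{proof}
By \eqref{eq:bdd} and $\nu_n\le C\bar P_n$, the densities of $(\nu_n)_{\Lambda_j}$ with respect to $\pi_{\Lambda_j}$ are uniformly integrable for each $j$. The Dunford--Pettis theorem, a diagonal extraction and Kolmogorov's extension theorem give a limit $\nu$ on bounded local functions. The counts $\omega(\Lambda_j)$ are uniformly integrable too. So $\nu$ has finite intensity, and the convergence extends to local functions bounded by a multiple of $1+\omega(\Lambda_j)$.

The translate of $A_{r_n,0}$ by a fixed vector $y$ lies between $A_{r_n,-|y|}$ and $A_{r_n,|y|}$. By Lemma \ref{l:kneser}, the total variation distance between $\nu_n$ and its translate tends to $0$. So $\nu$ is translation invariant.

Let $0\le s<r$ with $r$ an integer. For large $n$ we have $A_{r_n,0}\subset A_{r,s}$, hence
\[
\limsup_n\nu_n(A_{r,s})\le\frac{\theta_r+\epsilon(r,s)-\theta}{1-\theta}.
\]
The right side tends to $0$ as $r\to\infty$. It also bounds $\nu(A_{r,s})$, since $A_{r,s}$ is an increasing union of local events. Outside $A_{r,s}$, all balls meeting $B(0,s)$ are centred in $B(0,r+s)$. Thus $\nu$ is carried by proper configurations. Also $f(\omega)=f(\omega_{B(0,r+s)})$ outside $A_{r,s}$, so the convergence of $\E_{\nu_n}f$ follows by uniform integrability.
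\end{proof}

\subsection{Uniqueness of the infinite connected component}

Let $\mathcal C$ be the measure on $S\times\Omega$ defined by $\mathcal C(f)=\E_\nu\sum_{X\in\omega}f(X,\omega-\delta_X)$. We adapt the argument of Burton and Keane \cite{BK}; see also \cite{DH15,H}.

\begin{propo}\label{p:BK}
If $m\otimes\nu\ll\mathcal C$, then $\nu$-a.s.\ there is at most one infinite component.
\end{propo}

\begin{proof}
The assumption implies that if $\nu(E)=0$, then $\omega+\delta_X\notin E$ for $m\otimes\nu$-almost all $(X,\omega)$. Since $Q$ has unbounded support, for any finite family of components the set of balls $X$ meeting all of them has positive $m$-measure.

Let $E$ be the event that there are exactly two infinite components. Choose local events $E_j$ with $\nu(E\triangle E_j)\le2^{-j}$. As $E$ is invariant, we may translate $E_j$ so that it depends only on balls centred outside $B(0,j)$. Then $E'=\limsup E_j$ is unaffected by adding a ball, and $\nu(E\triangle E')=0$. Hence $\1_E(\omega+\delta_X)=\1_E(\omega)$ almost everywhere. Taking $X$ which meets both infinite components, we see that $\nu(E)=0$.

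Suppose that with positive probability there are at least three infinite components. Call $X\in\omega$ a \emph{trifurcation} if it meets at least three infinite components of $\omega-\delta_X$. By the assumption, trifurcations exist with positive probability. So the set $T$ of trifurcations contained in $\Lambda_n$ satisfies $\E_\nu\#T\ge cn^d$ for some $c>0$ and all large $n$.

Consider the finite intersection graph whose vertices are the balls of $T$ and the components of $\omega\setminus T$ meeting a ball of $T$. Mark the vertices which are infinite components. For $X\in T$, each infinite component of $\omega-\delta_X$ meeting $B(X)$ is a finite union of vertices, so it contains a marked one. Thus $X$ separates three marked vertices from each other.

In each connected part of the graph, choose a minimal subtree containing its marked vertices. The leaves of these trees are marked, and every $X\in T$ is a vertex of degree at least $3$ in one of them. So $\#T$ is at most the number of marked vertices. Each marked vertex meets $\partial\Lambda_n$. Therefore $\E_\nu\#T\le\E_\nu b_{\partial\Lambda_n}=O(n^{d-1})$, a contradiction.
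\end{proof}

\subsection{DLR equations}

As for the lattice model \cite{Gr}, we bound $k$ by a wired and a free count. Fix an integer $s\ge1$ and let $X\in G_s:=D(B(0,s))$.
\begin{itemize}
\item Let $k_s^+(X,\omega)$ be the value of $k(X,\cdot)$ when only the balls meeting $B(0,s)$ are kept.
\item Let $k_s^-(X,\omega)$ be the number of components contained in $B(0,s)$ which meet $B(X)$, plus one if $B(X)$ meets any other component.
\end{itemize}
Both depend only on the balls meeting $B(0,s)$, and $k_s^-\le k\le k_s^+<\infty$. Let $\gamma_s^-\le\gamma_s^+$ be the two numbers $q^{1-k_s^\pm}$ in increasing order. Then $0<\gamma_s^-\le\gamma\le\gamma_s^+$.

Let $f=\1_E\1_{\{k_s^+\le j\}}$, where $E\subset G_s\times\Omega$ is measurable and depends on $\omega$ only through some $\omega_{\Lambda_i}$. Given the shift, $\bar P_n$ satisfies \eqref{eq:GNZ} with $m$ restricted to the balls contained in a tile. For large $n$, adding a ball of $G_s$ does not affect $A_{r_n,0}$. The function $f\gamma$ is bounded, and $B(0,s)$ lies in a single tile with probability $1-O(1/n)$. Hence
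\[
\E_{\nu_n}\sum_{X\in\omega}f(X,\omega-\delta_X)=\int f\gamma\,d(m\otimes\nu_n)+O(1/n).
\]
We bound $\gamma$ by $\gamma_s^\pm$ and apply Proposition \ref{p:lim}. This gives
\[
\int f\gamma_s^-\,d(m\otimes\nu)\le\mathcal C(f)\le\int f\gamma_s^+\,d(m\otimes\nu).
\]
By the monotone class theorem these inequalities hold for all measurable $E\subset G_s\times\Omega$. Letting $j\to\infty$, we find that $\mathcal C$ has a density $g$ with respect to $m\otimes\nu$, and that $\gamma_s^-\le g\le\gamma_s^+$ almost everywhere on $G_s\times\Omega$, for every $s$.

In particular $g>0$, so Proposition \ref{p:BK} applies. If $\omega$ is proper and has at most one infinite component, then $k_s^-(X,\omega)=k_s^+(X,\omega)=k(X,\omega)$ for all large $s$. Hence $g=\gamma$ almost everywhere. This is \eqref{eq:GNZ} for $\nu$, and Theorem \ref{t:crit} is proved.

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

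If $Q$ has bounded support, then $a=\infty$, and \cite[Theorem 1]{DH15} gives a stationary CRCM for all $z,q>0$. So we assume that the support is unbounded, and we define
\[
q_c=\inf\{q>0:p(z,q)>-a\}.
\]

\subsection{The threshold}

Theorem \ref{t:crit}(ii) gives existence for $q>q_c$. We have $p(z,q)\ge\beta N_\pi$, and $N_\pi>0$ by Lemma \ref{l:two} with $q=1$. Hence $q_c\le e^{-a/N_\pi}\le1$, and $q_c<1$ if $a>0$. Since $p\ge-z$, we have $q_c=0$ if $a>z$.

For non-existence we may assume that $a<\infty$. Suppose that $P$ is a stationary CRCM for some $q<1$. If $a=0$, Theorem \ref{t:crit}(i) forces $\I^z(P)=0$ and $N_P=0$. Then $P=\pi$, which contradicts $N_\pi>0$. So when $a=0$ there is no stationary CRCM for $q<1$, and $q_c=1$.

If $a>0$, Theorem \ref{t:crit}(i) gives $\I^z(P)<\infty$, and then $N_P>0$ by Lemmas \ref{l:press} and \ref{l:two}. For every $q'>q$ we get
\[
p(z,q')\ge N_P\ln q'-\I^z(P)>N_P\ln q-\I^z(P)\ge-a .
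\]
Hence $q\ge q_c$.

\subsection{An example with $0<q_c<1$}

Fix $0<a<\infty$. Let $Q'$ have a density proportional to $\exp(-av_dR^d-R^{d-1/2})$ on $[1,\infty[$, and let $Q=(1-\varepsilon)\delta_0+\varepsilon Q'$. Then $a(Q)=a$. Choose $z$ with $e^{a-z/4}\le1/2$, and then $\varepsilon\in\,]0,1/2]$ so small that
\[
\int\1_{\{R>0,\ B(X)\cap U\ne\emptyset\}}\,e^{av_d(R+\sqrt d)^d}m(dX)\le1/2 .
\]
Call a unit lattice cube \emph{free} if it meets no ball of positive radius. For a finite set $A$ of such lattice cubes, let
\[
u(A)=\E_\pi\exp\big(-\tfrac z4\,\#\{\text{free cubes in }A\}\big).
\]
We claim that $u(A)\le e^{-a\#A}$. Pick $c\in A$, and let $A_X$ be the set of cubes of $A$ not met by $B(X)$. Either $c$ is free or some ball of positive radius meets it, so Mecke's formula gives
\[
u(A)\le e^{-z/4}u(A\setminus\{c\})+\int\1_{\{R>0,\ B(X)\cap c\ne\emptyset\}}\,u(A_X)\,m(dX).
\]
A ball meets at most $v_d(R+\sqrt d)^d$ cubes, and the claim follows by induction on $\#A$.

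Take $q=1/2$. Each point of radius $0$ in a free cube is a component. Integrating over these points gives $Z_n\le u(A)\le e^{-a|\Lambda_n|}$, where $A$ is the set of unit cubes of $\Lambda_n$. By Lemma \ref{l:press}, $p(z,1/2)\le-a$. So $1/2\le q_c<1$, and Theorem \ref{t:ex} is proved.

\section{Proof of Theorem \ref{t:un}}\label{s:un}

The radii are now non-integrable, so $a=0$ and $M(r)\to\infty$. For $q\le1$, Theorem \ref{t:crit}(i) gives $\I^z(P)=0$, that is $P=\pi$. From now on $q>1$, and we define
\[
z_c=\sup\{z>0:p(z,q)>0\}.
\]
This number is nondecreasing in $q$. We show that it is the threshold in Section \ref{ss:thin}. We bound it from below in Section \ref{ss:low} and from above in Section \ref{ss:up}.

\subsection{Thinning and sharpness}\label{ss:thin}

For $0<t<1$, let $P^t$ be the law obtained from $P$ by keeping each ball independently with probability $t$. The first inequality below is a point process version of Yu's thinning lemma \cite{Y}. We prove it by the argument behind Han's inequality.

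\begin{lemme}\label{l:thin}
Let $P$ be stationary with $\I^z(P)<\infty$. Then
\[
\I^{tz}(P^t)\le t\,\I^z(P)\qquad\text{and}\qquad N_{P^t}\ge tN_P .
\]
The second inequality is strict if components with exactly two balls occur with positive probability.
\end{lemme}

\begin{proof}
Split $\omega_{\Lambda_n}$ into $\xi_1,\dots,\xi_l$ by independent uniform labels. Under $\pi$ the parts are independent with law $\pi_{\Lambda_n}^{z/l,Q}$. Let $h_j$ be the relative entropy of the law of $(\xi_1,\dots,\xi_j)$ under $P$ with respect to its law under $\pi$. Then $h_0=0$ and $h_l=H_{\Lambda_n}(P)$.

By the chain rule, $h_{j+1}-h_j$ is the mean relative entropy of the conditional law of $\xi_{j+1}$ given $\xi_1,\dots,\xi_j$. By exchangeability and convexity it is nondecreasing in $j$. So $h_j\le(j/l)h_l$. For $t\le j/l$, the $t$-thinning is obtained from $(\xi_1,\dots,\xi_j)$ by a Markov kernel, which cannot increase relative entropy. Letting $j/l\downarrow t$ and $n\to\infty$ gives the first inequality.

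Each ball $X$ is kept with probability $t$, and its component can then only shrink. This gives the second inequality. If $\#C(X,\omega)=2$, the component shrinks strictly with probability $1-t$.
\end{proof}

The lemma gives $p(tz,q)\ge t\,p(z,q)$. Hence $p(z,q)>0$ for every $z<z_c$. For such $z$, Theorem \ref{t:crit}(ii) provides a stationary CRCM carried by proper configurations, which is not $\pi$.

Conversely, let $P\ne\pi$ be a stationary CRCM$(z,Q,q)$. It gives positive probability to proper configurations, so Lemma \ref{l:two} applies. By Lemma \ref{l:thin} and Theorem \ref{t:crit}(i), for every $t\in\,]0,1[$,
\begin{equation}\label{eq:strict}
p(tz,q)\ge\beta N_{P^t}-\I^{tz}(P^t)>t\big(\beta N_P-\I^z(P)\big)\ge0 .
\end{equation}
So $z\le z_c$. This proves the first two items of the theorem.

\subsection{Lower bounds on the critical activity}\label{ss:low}

\begin{propo}\label{p:low}
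We have $z_c>0$ and $z_c\ge d/(v_d\kappa)$. If $Q(\{0\})\ge1/q$, then $z_c=\infty$.
\end{propo}

\begin{proof}
Let $P$ be the Poisson process $\pi$ with all balls of radius larger than $r$ removed. Then $\I^z(P)=zQ(]r,\infty[)$. Counting only the isolated balls of radius at most $\rho\le r$, we get
\begin{equation}\label{eq:test}
\frac{p(z,q)}z\ge\beta\,Q([0,\rho])\exp\Big(-zv_d\int_{[0,r]}(R+\rho)^dQ(dR)\Big)-Q(]r,\infty[).
\end{equation}
Take $\rho=r$ so large that $\beta Q([0,r])>Q(]r,\infty[)$. The right side is then positive for small $z$, so $z_c>0$.

Suppose that $zv_d\kappa<d$. Fix $\rho$ with $Q([0,\rho])>0$, and let $r\to\infty$ along a sequence with $M(r)/\ln r\to\kappa$. The integral in \eqref{eq:test} is at most $(1+o(1))M(r)$. So the first term is at least $r^{-zv_d\kappa+o(1)}$, whereas $Q(]r,\infty[)\le M(r)/r^d=r^{-d+o(1)}$. Hence $p(z,q)>0$.

Finally, suppose that $Q_0:=Q(\{0\})\ge1/q$, and fix $r$ with $Q_1:=Q(]0,r])>0$. Let $P$ be the Poisson process of intensity $h(R)\,m(dX)$, where $h=q\1_{\{0\}}+\varepsilon\1_{]0,r]}$. Then
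\[
\I^z(P)=z\int(h\ln h-h+1)\,dQ=z\big(\beta qQ_0+1-qQ_0+Q_1(\varepsilon\ln\varepsilon-\varepsilon)\big).
\]
The uncovered points of radius $0$ give $N_P\ge zqQ_0e^{-\varepsilon zv_dr^d}$. Therefore
\[
p(z,q)\ge z(qQ_0-1)+zQ_1\varepsilon\ln(1/\varepsilon)-O(\varepsilon),
\]
which is positive for small $\varepsilon$, whatever the value of $z$.
\end{proof}

\subsection{Upper bounds on the critical activity}\label{ss:up}

If $p(z,q)\le0$, then $z_c\le z$ by Section \ref{ss:thin}. So the next proposition completes the proof of Theorem \ref{t:un}.

\begin{propo}\label{p:up}
Assume that $\kappa>0$. Then $p(z,q)\le0$ in each of the following cases.
\begin{itemize}
\item[(a)] $q>1$ is fixed with $Q(\{0\})<1/q$, and $z$ is large enough.
\item[(b)] $z>d/(v_d\kappa)$ is fixed, and $q>1$ is close enough to $1$.
\end{itemize}
\end{propo}

\begin{proof}
Let $\varepsilon>0$ and $\eta\in\,]0,1[$ be parameters, to be chosen in Step 4. Let $\sigma\ge\max(1,\varepsilon)$ be a cutoff, which will tend to infinity. A ball is \emph{big} if its radius exceeds $\varepsilon$, and \emph{small} otherwise. Put $\delta=\varepsilon/\sqrt d$. The \emph{cell} of a site $y\in\delta\Z^d$ is $y+\,]-\delta/2,\delta/2]^d$, which is contained in $B(y,\varepsilon/2)$.

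\medskip\noindent
\emph{1) Reduction to vacant sites.}
For $R>\varepsilon$ put $\rho(R)=\min(R-\varepsilon/2,\sigma)$. A site $y$ is \emph{vacant} if $|x-y|\ge\rho(R)$ for every big ball $(x,R)\in\omega$. The cell of a non-vacant site lies in the interior of a big ball. Let $\mathbb L_n$ be the set of sites whose cell meets $\Lambda_n$, and let $V\subset\mathbb L_n$ be the set of vacant ones. We claim that
\begin{equation}\label{eq:Y}
\Nin_{\Lambda_n}\le Y_n:=3^d\,\#V+\#\{\text{small balls centred in the cells of }V\}.
\end{equation}
Consider a component contained in $\Lambda_n$. If it has no big ball, all its balls are centred in cells of $V$. Otherwise, take a boundary point of the union of its big balls. This point is interior to no big ball of $\omega$, so it lies in a cell of $V$. By packing, at most $3^d$ components meet a given cell through a big ball. This proves \eqref{eq:Y}.

The variable $Y_n$ depends only on $\omega_{\Lambda_{n+j}}$, with $j$ independent of $n$. So \eqref{eq:Nin} and \eqref{eq:ent} give
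\begin{equation}\label{eq:pY}
p(z,q)\le\limsup_n|\Lambda_n|^{-1}\ln\E_\pi q^{Y_n}.
\end{equation}
Integrating first over the small balls, we obtain
\begin{equation}\label{eq:exp}
\E_\pi q^{Y_n}=\E_\pi w^{\#V}=\sum_{A\subset\mathbb L_n}(w-1)^{\#A}\,\pi(A\subset V)=\sum_{A\subset\mathbb L_n}(w-1)^{\#A}e^{-zW(A)},
\end{equation}
where
\[
w=q^{3^d}\exp\big(z\delta^d(q-1)Q([0,\varepsilon])\big),\qquad W(A)=\int_{R>\varepsilon}|A\oplus B(0,\rho(R))|\,Q(dR).
\]
Since $\rho(R)>\varepsilon/2$, the set $A\oplus B(0,\rho(R))$ contains the cells of $A$. Hence
\begin{equation}\label{eq:W1}
W(A)\ge\delta^dQ(]\varepsilon,\infty[)\,\#A .
\end{equation}

\medskip\noindent
\emph{2) A multiscale bound on $W$.}
Order $A$ lexicographically. For $y\in A$, let $\ell_y$ be the minimum of $\sigma$ and of half the distance from $y$ to the earlier points of $A$. For the first point, $\ell_y=\sigma$. Then $\delta/2\le\ell_y\le\sigma$. The points with $\ell_y\ge t$ are at mutual distance at least $2t$, so
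\begin{equation}\label{eq:sep}
v_dt^d\,\#\{y:\ell_y\ge t\}\le|A\oplus B(0,\rho)|\qquad\text{for }0<t\le\rho .
\end{equation}
Put $t_j=2^{j-1}\delta$ for $j\ge0$. Grouping the points according to $t_j\le\ell_y<2t_j$, we deduce that
\[
v_d\sum_{y:\,\ell_y<\rho}\ell_y^{d-\eta}\le C_1|A\oplus B(0,\rho)|,\qquad C_1=2^d\sum_{j\ge0}t_j^{-\eta}<\infty .
\]
Let $c=\min(1,\eta/C_1)$. For the points with $\ell_y\ge\rho$ we use \eqref{eq:sep} with $t=\rho$. Altogether,
\[
v_d\sum_{y\in A}\min\big(\rho^d,c\,\ell_y^{d-\eta}\big)\le(1+\eta)\,|A\oplus B(0,\rho)| .
\]
Now take $\rho=\rho(R)$ and integrate. Since $c\,\ell_y^{d-\eta}\le\sigma^d$, we get
\begin{equation}\label{eq:W2}
W(A)\ge\sum_{y\in A}g(\ell_y),\qquad g(\ell)=\frac{v_d}{1+\eta}\int_{R>\varepsilon}\min\big((R-\varepsilon/2)^d,c\,\ell^{d-\eta}\big)\,Q(dR).
\end{equation}
The function $g$ is positive, nondecreasing and independent of $\sigma$. Since $M(r)\to\infty$, we have $\int_{R>\varepsilon}\min(R-\varepsilon/2,r)^dQ(dR)\sim M(r)$ as $r\to\infty$. Consequently
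\begin{equation}\label{eq:g}
\liminf_{\ell\to\infty}\frac{g(\ell)}{\ln\ell}\ge v_d\kappa\,\frac{1-\eta/d}{1+\eta}>0 .
\end{equation}

\medskip\noindent
\emph{3) Summation over forests.}
Suppose that there are $\lambda,\zeta>0$, independent of $\sigma$ and $n$, such that
\begin{align}
&(w-1)^{\#A}e^{-zW(A)}\le\prod_{y\in A}\lambda e^{-\zeta g(\ell_y)}\quad\text{for all }A,\label{eq:c1}\\
&\Sigma:=\lambda\sum_{y\in\delta\Z^d\setminus\{0\}}e^{-\zeta g(|y|/2)}\le1/e .\label{eq:c2}
\end{align}
We show that $p(z,q)\le0$, by the usual tree bound of cluster expansions. Join each $y\in A$ with $\ell_y<\sigma$ to a nearest earlier point, and call the other points roots. This turns $A$ into a rooted forest. The product in \eqref{eq:c1} has a factor $\lambda e^{-\zeta g(\sigma)}$ for each root and a factor $\lambda e^{-\zeta g(|y-y'|/2)}$ for each edge $\{y,y'\}$.

Let $T_h$ be the sum, over the finite trees in $\delta\Z^d$ rooted at $0$ and of height at most $h$, of the product of their edge factors. Then $T_0=1$. Decomposing a tree at the children of its root gives
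\[
T_{h+1}\le\prod_{y\ne0}\big(1+\lambda e^{-\zeta g(|y|/2)}T_h\big)\le e^{\Sigma T_h}.
\]
By \eqref{eq:c2} and induction, $T_h\le e$ for all $h$. So the sum \eqref{eq:exp} is at most $(1+e\lambda e^{-\zeta g(\sigma)})^{\#\mathbb L_n}$, and \eqref{eq:pY} yields
\[
p(z,q)\le\delta^{-d}e\lambda\,e^{-\zeta g(\sigma)}.
\]
Letting $\sigma\to\infty$ gives $p(z,q)\le0$.

\medskip\noindent
\emph{4) Choice of the parameters.}
In case (a), choose $\varepsilon$ with $qQ([0,\varepsilon])<1$, and then $\eta$ with
\[
(q-1)Q([0,\varepsilon])\le(1-\eta)\,Q(]\varepsilon,\infty[).
\]
By \eqref{eq:W1}, $w^{\#A}\le q^{3^d\#A}e^{(1-\eta)zW(A)}$. So \eqref{eq:W2} gives \eqref{eq:c1} with $\lambda=q^{3^d}$ and $\zeta=\eta z$. By \eqref{eq:g}, $\Sigma$ is finite for large $z$. It tends to $0$ as $z\to\infty$ by dominated convergence, which gives \eqref{eq:c2}.

In case (b), take $\varepsilon=1$, and $\eta$ so small that $zv_d\kappa(1-\eta/d)/(1+\eta)>d$. By \eqref{eq:W2}, condition \eqref{eq:c1} holds with $\lambda=w-1$ and $\zeta=z$. The series in \eqref{eq:c2} converges by \eqref{eq:g} and does not depend on $q$. Since $\lambda\to0$ as $q\downarrow1$, condition \eqref{eq:c2} holds for $q$ close to $1$.
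\end{proof}

\section{Proof of Corollary \ref{c:wr}}\label{s:wr}

Let $z<z_c$ and let $P\ne\pi$ be a stationary CRCM. We use the Fortuin--Kasteleyn colouring \cite{CCK,GH,H}: the components receive independent uniform colours. In a colouring of $\omega+\delta_X$, the ball $X$ gets colour $i$ with probability $1/q$. Given this, $\omega$ carries its own random colouring conditioned on the event that the $k=k(X,\omega)$ components meeting $B(X)$ have colour $i$. That event has probability $q^{-k}$, and it says exactly that $X$ may be added with colour $i$. Since $q^{1-k}q^{-1}q^k=1$, equation \eqref{eq:GNZ} becomes the GNZ equation of the Widom--Rowlinson model \cite[Section 5.2]{DH15}. As $N_P>0$, several colours occur with positive probability.

Let $z>z_c$ and let $\mu$ be a stationary Widom--Rowlinson measure. Suppose that $\mu$ gives positive probability to proper configurations. This is an invariant tail event, so after conditioning we may assume that it has probability one. Let $P$ be the law of the configuration with its colours forgotten. Its intensity is at most $qz$, so $N_P<\infty$.

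Given the coloured configuration outside $D_n$, the density of $\omega_{D_n}$ with respect to $\pi_{D_n}$ is proportional to its number of admissible colourings. This number is at most $q^{\Nin_{\Lambda_n}(\omega)}$, and it is at least $1$ when no ball of $\omega_{D_n}$ meets a ball of $\omega_{D_n^c}$. By convexity,
\[
H_{D_n}(P)\le\beta\,\E_P\Nin_{\Lambda_n}+\E_P\,m\big(\{X\in D_n:B(X)\text{ meets a ball of }\omega_{D_n^c}\}\big).
\]
Since $\omega$ is proper, the last term is $o(|\Lambda_n|)$, by the dominated convergence argument of Lemma \ref{l:press}. Hence $\I^z(P)\le\beta N_P$. The proof of Lemma \ref{l:two} applies unchanged to $P$. So \eqref{eq:strict} holds and $z\le z_c$, a contradiction.

By Lemma \ref{l:dich}, $\mu$ is therefore carried by covering configurations. Any two balls then lie in a third, so all balls have the same colour. Every bounded set $\Lambda$ is covered by a ball centred outside $\Lambda$, so the conditional law in $\Lambda$ is $\pi_\Lambda$ in that colour. Thus $\mu$ is a mixture of the ordered phases. \qed

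\end{document}
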